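\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}

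\begin{document}

\title[Generalized K\"ahler metrics and split tangent bundles]
{Generalized K\"ahler metrics on K\"ahler manifolds with split tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Apostolov and Gualtieri that every splitting of
the tangent bundle of a compact K\"ahler manifold into two integrable
holomorphic sub-bundles comes from a generalized K\"ahler structure. The main
step is to show that the failure of such a manifold to be a product is
measured by a linear representation of its fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A {\it generalized K\"ahler structure} on a manifold $M$ consists of a
Riemannian metric $g$ and two $g$-orthogonal complex structures $J_\pm$ whose
fundamental forms $F_\pm=gJ_\pm$ obey
\begin{equation}\label{GK}
d^c_+F_++d^c_-F_-=0,\qquad dd^c_+F_+=0 .
\end{equation}
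These equations come from the supersymmetric sigma model of Gates, Hull and
Ro\v cek \cite{GHR}, and owe their geometric interpretation to Gualtieri
\cite{gualtieri}. K\"ahler metrics are the solutions with $J_-=\pm J_+$. All
other solutions are called {\it non-trivial}.

\vspace{0.2cm}\noindent{\it Question 1.} Which compact K\"ahler manifolds
$(M,J)$ carry a non-trivial generalized K\"ahler structure with $J_+=J$?

\vspace{0.2cm}
The problem has two halves. If $J_+$ and $J_-$ do not commute, then $(M,J)$
has a non-zero holomorphic Poisson structure \cite{hitchin}. Conversely, by
work of Goto and Gualtieri, such a Poisson structure gives rise to non-trivial
solutions when $H^{0,2}(M)=0$; see \cite{gualtieri2} and \cite[\S2]{APS}. If
$J_+$ and $J_-$ commute, Apostolov and Gualtieri \cite{AG} showed that the
eigenspaces of $J_+J_-$ form a {\it splitting} of $(M,J)$. By this we always
mean a decomposition
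$$TM=T_+M\oplus T_-M$$
into two non-zero, integrable, holomorphic sub-bundles. They asked for the
converse.

\vspace{0.2cm}\noindent{\it Question 2.} Given a splitting of a compact
K\"ahler manifold $(M,J)$, put $J_+=J$ and $J_-=-J|_{T_+M}+J|_{T_-M}$. Can one
solve \eqref{GK} for $g$?

\vspace{0.2cm}
It is conjectured in \cite{AG} that one always can. This is proved there for
complex surfaces and for K\"ahler--Einstein manifolds, and examples are given
to show that the K\"ahler hypothesis is needed. Later work on the commuting
case has studied flows and canonical metrics starting from a given solution
\cite{streets,FJ}, or has produced non-K\"ahler examples \cite{BF}. We prove
the conjecture in general.

\begin{thm}\label{main}
Let $(M,J)$ be a compact K\"ahler manifold with a splitting
$TM=T_+M\oplus T_-M$. Then there is a closed real $(1,1)$-form on $M$ which is
positive definite on $T_+M$ and negative definite on $T_-M$. Consequently
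there is a metric $g$ such that $(g,J_+,J_-)$ is generalized K\"ahler.
\end{thm}

Combined with the results quoted above, this answers Question~1 for two large
classes of manifolds.

\begin{cor}
Let $(M,J)$ be a compact K\"ahler manifold.
\begin{enumerate}
\item[\rm(a)] If $M$ has no non-zero holomorphic Poisson structure, it admits
a non-trivial generalized K\"ahler structure with $J_+=J$ if and only if it
has a splitting.
\item[\rm(b)] If $H^{0,2}(M)=0$, it admits one if and only if it has a
splitting or a non-zero holomorphic Poisson structure.
\end{enumerate}
\end{cor}

Beauville \cite{beauville} conjectured that a splitting of a compact K\"ahler
manifold comes from a decomposition $\tM=M_+\times M_-$ of the universal
cover. After many partial results (see \cite{DPPT} and the references there),
this was recently proved in \cite{O1}. It does not settle Question~2, because
$\Gamma=\pi_1(M)$ need not preserve a metric on either factor. For instance,
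take the product of two flat $\C P^1$-bundles with non-unitary holonomy, and
let $T_+M$ be horizontal on the first and vertical on the second. What is
needed is control of the way in which $\Gamma$ couples the two factors. Let
$\Lambda_\pm\subset\Gamma$ be the subgroup acting trivially on $M_\mp$, so
that $M_+/\Lambda_+\times M_-/\Lambda_-$ is the smallest cover of $M$ on which
the splitting comes from a product.

\begin{thm}\label{linear}
Let $M$ be a compact K\"ahler manifold with a splitting. There is a
representation $\rho:\Gamma\to GL(N,\C)$ such that a subgroup of finite index
in $\ker\rho$ is contained in $\Lambda_+\times\Lambda_-$.
\end{thm}

\begin{cor}
If every linear representation of $\pi_1(M)$ has finite image, then every
splitting of $M$ comes from a product decomposition of a finite \'etale cover.
\end{cor}

Besides published results, the proofs rely on two recent preprints: the
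solution \cite{O1} of Beauville's conjecture and the solution \cite{O2} of
Campana's abelianity conjecture. We take both as given. They are stated in
section~\ref{two}, along with our other tools.

To prove Theorem~\ref{linear} we use Campana's core fibration. Section
\ref{three} treats its base. There we adapt to our setting the theorems of
Nadel \cite{nadel} and Frankel \cite{frankel} on manifolds with ample
canonical bundle, with an averaged pluricanonical volume form in place of the
K\"ahler--Einstein metric. Section~\ref{four} treats the fibres. In
section~\ref{five} we deduce Theorem~\ref{main} by a duality argument in the
style of Harvey and Lawson \cite{HL}: an obstruction would have to live on a
subvariety on which $\rho$ is trivial, and no such subvariety carries one.

\section{K\"ahler manifolds and their fundamental groups}\label{two}

From now on $(M,J,\omega)$ is a compact connected K\"ahler manifold of complex
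dimension $n$ with a splitting. We write $P_\pm$ for the projections onto
$T_\pm M$, and $\alpha_\pm=\alpha\circ P_\pm$ for a $1$-form $\alpha$.

\begin{thm}\cite{O1}
The universal cover of $M$ is a product $\tM=M_+\times M_-$ of complex
manifolds, and $TM_\pm$ is the lift of $T_\pm M$.
\end{thm}

It follows that $\Gamma$ acts diagonally. Points of $\tM$ are written $(x,y)$.
The next statement lists the properties of the {\it core} that we need.

\begin{thm}\label{core}\cite{campana,O2}
There are a projective manifold $C$ of dimension $p\ge0$, a meromorphic map
$c:M\dashrightarrow C$, and a divisor $\Delta=\sum(1-1/m_i)D_i$ on $C$ with
simple normal crossings, with the following properties.
\begin{enumerate}
\item[\rm(i)] The map $c$ restricts to a proper submersion with connected
fibres $Z$ between dense Zariski open subsets.
\item[\rm(ii)] $K_C+\Delta$ is big. If $m$ is divisible by the $m_i$, sections
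of $m(K_C+\Delta)$ pull back to holomorphic sections of $\Sym^m\Omega^p_M$.
\item[\rm(iii)] Every finite \'etale cover of $Z$ has surjective Albanese map.
\item[\rm(iv)] $\pi_1(Z)$ is virtually abelian.
\end{enumerate}
\end{thm}

Indeed, Campana \cite[\S\S1--3,\,5]{campana} constructs a fibration satisfying
(i) and (ii) whose very general fibre is special, and proves (iii) for special
manifolds. Property (iv) for special compact K\"ahler manifolds is the theorem
of \cite{O2}. Both (iii) and (iv) are topological properties, so they hold for
all smooth fibres.

\begin{thm}\label{CCE}\cite[Th\'eor\`eme 1]{CCE}
Let $\sigma$ be a representation of $\Gamma$ whose image is torsion-free and
Zariski dense in a semisimple group. There is a holomorphic map from $M$ to a
projective variety which is constant on a compact connected complex space
$X\to M$ if and only if $\sigma(\pi_1(X))$ is finite.
\end{thm}

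\begin{thm}\label{CT}\cite[Theorem 1.1]{CT}
Let $Y$ be a compact analytic subset of a possibly non-compact K\"ahler
manifold with K\"ahler form $\omega$, and let $b$ be a closed real
$(1,1)$-form. Suppose that $\int_Sb^k\wedge\omega^{\dim S-k}>0$ for all
irreducible subvarieties $S\subset Y$ and $1\le k\le\dim S$. Then $b+dd^cu$ is
K\"ahler near $Y$ for some smooth function $u$.
\end{thm}

\begin{thm}\label{FL}\cite{fujiki,lieberman}
Let $\kappa$ be a K\"ahler class on a compact complex manifold $W$. The group
$\Aut(W,\kappa)$ has finitely many components. Its identity component $\cK$
has a connected normal linear algebraic subgroup $\cK_a$, acting trivially on
the Albanese torus and algebraically on $\Lie\cK$, such that $\cK/\cK_a$ is a
compact complex torus.
\end{thm}

A compact torus has no non-constant holomorphic map to an affine group. So
$\Ad\cK=\Ad\cK_a$, and $\cK=\cK_a\cK_z$, where $\cK_z$ is the identity
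component of the centre. We note three consequences.
\begin{enumerate}
\item[(F1)] $\cK_z\cap\cK_a$ has finitely many components, so
$\pi_1(\cK_z)\to\pi_1(\cK/\cK_a)$ has finite cokernel.
\item[(F2)] The normalizer in $\Aut(W,\kappa)$ of a complex subspace of
$\Lie\cK$ has finitely many components.
\item[(F3)] A finitely generated subgroup of $\cK$ is linear, since a subgroup
of finite index embeds in $\cK_a\times\mathbb Z^r$ for some $r$.
\end{enumerate}

We next recall some facts about harmonic bundles \cite{corlette,simpson}. A
semisimple representation $E$ of $\Gamma$, viewed as a flat bundle, has a
harmonic metric. The flat connection is
$\nabla=\del+\delbar+\theta+\theta^*$, where $\del+\delbar$ is unitary and the
Higgs field $\theta\in\Omega^{1,0}(\End E)$ satisfies
$$\del\theta=\delbar\theta=\theta\wedge\theta=0,\qquad
\del\delbar+\delbar\del=-(\theta\theta^*+\theta^*\theta).$$
The operators $\nabla'=\del+\theta^*$ and $\nabla''=\delbar+\theta$ satisfy
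the K\"ahler identities and the $\nabla'\nabla''$-lemma. Each class in
$H^1(M,E)$ has a unique {\it harmonic} representative $\eta$, killed by
$\nabla'$ and $\nabla''$. In terms of its $(1,0)$- and $(0,1)$-parts
$\eta',\eta''$ this means
\begin{equation}\label{harm}
\begin{gathered}
\del\eta'=\theta\eta'=0,\qquad \delbar\eta''=\theta^*\eta''=0,\\
\delbar\eta'=-\theta\eta'',\qquad \del\eta''=-\theta^*\eta'.
\end{gathered}
\end{equation}
Replacing $\theta$ by $-\theta$ gives another semisimple flat bundle
$\check E$. By \eqref{harm}, $\check\eta=\eta'-\eta''$ is harmonic for
$\check E$.

Let $X$ be a compact connected analytic subset of $M$, or a resolution of an
irreducible one. Two flat connections whose difference vanishes on
$X_{\rm reg}$ have the same holonomy along $X$. Since pluriharmonic maps from
compact K\"ahler manifolds to symmetric spaces of non-compact type are
constant, we have:
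\begin{enumerate}
\item[(H)] If $E$ is trivial on $\pi_1(X)$, then $\theta$ vanishes on
$X_{\rm reg}$. Hence $E$ and $\check E$ have the same flat frames along $X$.
On a resolution of $X$, the form $\eta'$ is holomorphic and $\eta''$ is
antiholomorphic.
\end{enumerate}

Let $\{\cdot,\cdot\}$ be the sesquilinear pairing of $E$-valued forms.

\begin{lemma}\label{forms}
{\rm(i)} If $\eta$ is harmonic, the semipositive $(1,1)$-form
$e(\eta)=i\{\eta',\eta'\}-i\{\eta'',\eta''\}$ is closed. So is
$i\operatorname{tr}(\theta\wedge\theta^*)$.

{\rm(ii)} If $\beta\in\Omega^{1,0}(E)$ satisfies $\delbar\beta=\theta\beta=0$,
then
$$\delbar\del\{\beta,\beta\}=\{\del\beta,\del\beta\}
-\{\theta^*\beta,\theta^*\beta\}.$$
\end{lemma}
\begin{proof}
We have $\{\theta\alpha,\beta\}=(-1)^{\deg\alpha}\{\alpha,\theta^*\beta\}$. By
\eqref{harm}, both $\delbar\{\eta',\eta'\}$ and $\delbar\{\eta'',\eta''\}$
equal $\{\eta'',\theta^*\eta'\}$, so the real form $e(\eta)$ is closed. The
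second form is closed because $\del\theta=\delbar\theta=0$. For (ii), use
$\delbar\del\{\beta,\beta\}=\{\del\beta,\del\beta\}+\{\delbar\del\beta,\beta\}$
and $\delbar\del\beta=-\theta\theta^*\beta$.
\end{proof}

We shall use (ii) as follows. Suppose that $\beta=\sum_{a=1}^r\beta_a\lambda_a$
with closed $(1,0)$-forms $\lambda_a$, and that
$\vartheta=\sum i\lambda_a\wedge\bar\lambda_a$ at a given point. Then at that
point
\begin{equation}\label{bochner}
r\,\vartheta^{r-1}\wedge\delbar\del\{\beta,\beta\}=\vartheta^r\wedge\sum_a
\big(i\{\del\beta_a,\del\beta_a\}-i\{\theta^*\beta_a,\theta^*\beta_a\}\big).
\end{equation}
Both $i\{\del\beta_a,\del\beta_a\}$ and $-i\{\theta^*\beta_a,\theta^*\beta_a\}$
are semipositive. We also use the Skoda--El Mir theorem: a closed positive
form of finite mass on a Zariski open subset of $M$, extended by zero, is a
closed current.

\section{The base of the core}\label{three}

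Let $\Phi\subset\Gamma$ be the image of $\pi_1(Z)$. It is a normal subgroup,
and we put $Q=\Gamma/\Phi$. If $p=0$, then $Q$ is trivial and the spaces
$B_\pm$ below are points. So in this section we assume $p>0$.

Choose a very ample $H$ on $C$ with a basis of sections $t_j$, such that $t_0$
vanishes on $\Delta$ and off the open set in Theorem~\ref{core}(i). For
suitable $m$ there is a non-zero section $s'$ of $m(K_C+\Delta)-2H$. Put
$$s=s't_0,\qquad s_j=st_j,\qquad C^0=\{s\neq0\},\qquad M^0=c^{-1}(C^0).$$
Because of the factor $t_0$, the $s_j$ vanish on all of $M\setminus M^0$ as
sections of $\Sym^m\Omega^p_M$.

\begin{lemma}\label{product}
There are $\Gamma$-invariant Zariski open sets $M^0_\pm\subset M_\pm$ and
equivariant submersions $M^0_\pm\to B_\pm$ onto connected complex manifolds,
whose fibres $Z_\pm$ are connected and closed in $M_\pm$, with the following
property. The preimage of $M^0$ in $\tM$ is the inverse image of a Zariski
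open subset $B^0$ of $B=B_+\times B_-$, and $c$ induces a Galois covering
$B^0\to C^0$ with group $Q$.
\end{lemma}
\begin{proof}
Let $\cL\subset\Omega^p_M$ be the saturation of $c^*K_C$, and let
$\iota:\cL\to\Omega^p_M$ be any morphism. Following Bogomolov, note that the
forms $\iota(s_j^{1/m})$ are holomorphic, hence closed, on a compact K\"ahler
manifold generically finite over $M$. So $d(s_i/s_j)\wedge\iota(\cL)=0$, which
forces $\iota(\cL)\subset\cL$. Applying this to the automorphisms
$\lambda P_++P_-$, $\lambda\in\C^*$, we see that $P_\pm$ preserve $\ker dc$.
They induce endomorphisms of $c^*TC^0$, which descend to $C^0$ because the
fibres are compact and connected. The summands $dc(T_\pm M)$ are integrable,
since leaves are mapped onto integral manifolds. Thus each point of $C^0$ has
a neighbourhood $O_+\times O_-$, a product of balls, over which $c$ has
locally the form $(c_+(x),c_-(y))$.

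A closed connected complex submanifold $S\subset\tM$ which is locally a
product is a product. Indeed, the set of pairs $(x,y),(x',y')\in S$ with
$(x,y')\in S$ is analytic in $S\times S$ and contains a neighbourhood of the
diagonal. Now let $\cU$ be a component of the preimage of $O_+\times O_-$ in
$\tM$. Its fibres over $O_+\times O_-$ are products $Z_+\times Z_-$, and by
the local form of $c$, the factor $Z_\pm$ depends only on the coordinate in
$O_\pm$. So $\cU=\cU_+\times\cU_-$, with submersions $\cU_\pm\to O_\pm$ under
which compact sets have preimages closed in $M_\pm$.

Let $M^0_+$ be the union of all the $\cU_+$. Its complement is the analytic
set of those $x$ for which $\{x\}\times M_-$ does not meet the preimage of
$M^0$. The subspace $\ker dc\cap T_xM_+$ is locally independent of $y$, hence
independent of $y$. It defines a foliation of $M^0_+$ with leaves $Z_+$. The
leaf space $B_+$ has the charts $O_+$, and it is Hausdorff by the last
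sentence of the previous paragraph. We define $B_-$ in the same way, and the
remaining assertions follow.
\end{proof}

Put $p_\pm=\dim B_\pm$. We regard the $s_j$ also as pluricanonical forms on
$B$.

\begin{lemma}\label{lattice}
The closure $G_\pm$ of the image of $Q$ in $\Aut(B_\pm)$ is a Lie group acting
properly on $B_\pm$, and $Q$ is a cocompact lattice in $G=G_+\times G_-$.
\end{lemma}
\begin{proof}
We begin with a Schwarz lemma of Kobayashi--Ochiai type (compare
\cite[\S8]{campana}). Let $\sigma_i$ define $D_i$, and put
$u=\varepsilon\sum\|\sigma_i\|^{2/m_i}$. For small $\varepsilon$, the form
$dd^c(u+\log\sum|t_j|^2)$ is a K\"ahler metric with cone singularities, whose
volume form dominates $\prod\|\sigma_i\|^{-2(1-1/m_i)}dV$. So the volume form
$\Omega=(e^u\sum|s_j|^2)^{1/m}$ on $C^0$ satisfies $dd^c\log\Omega>0$ and
$(dd^c\log\Omega)^p\ge\delta\,\Omega$ for some $\delta>0$. If $h:\DD^p\to M$
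is a holomorphic map of the polydisc, then $h^*\Omega$ is continuous and
satisfies the same inequalities where it is non-zero. The Ahlfors--Schwarz
lemma gives
\begin{equation}\label{schwarz}
|h^*s_j(0)|\le{\rm const},\quad\text{independently of }h.
\end{equation}

Let $\mathcal B_+$ be the space of $m$-canonical forms $\sigma$ on $B_+$ whose
pull-back extends to a section of $\Sym^m\Omega^{p_+}_{M_+}$ with
$$\|\sigma\|=\sup\{|h^*\sigma(0)|\ :\ h:\DD^{p_+}\to M_+\}<\infty .$$
The group $\Gamma$ acts on $\mathcal B_+$ by isometries. Let $\cL_+$ be the
line bundle on $M_+$ obtained by saturating the sheaf generated by
$\mathcal B_+$. The unit ball of $\mathcal B_+$ is a locally bounded family of
tensors, and so, by the maximum principle, of sections of $\cL_+$. Put
$N_+=\sup_{\|\sigma\|\le1}|\sigma|$. Define $\mathcal B_-,\cL_-,N_-$ in the
same way.

Applying \eqref{schwarz} to product maps $h_+\times h_-$, we see that
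$(h_-^*s_j)(\cdot,0)$ is bounded in $\mathcal B_+$ uniformly in $h_-$. Hence
$N_+>0$ on $B_+$, and $s_j(x,\cdot)/N_+(x)$ is bounded in $\mathcal B_-$
uniformly in $x$. Therefore
\begin{equation}\label{majorant}
|s_j|\le{\rm const}\cdot N_+N_- .
\end{equation}

The supremum of $|\sigma\,d\sigma'-\sigma'd\sigma|/N_\pm^2$ over the unit ball
of $\mathcal B_\pm$ is a continuous $Q$-invariant Finsler metric on $B_\pm$.
It is non-degenerate because the ratios $s_i/s_j$ immerse $B^0$. So $G_\pm$ is
a closed group of isometries of a connected locally compact metric space.
Hence it acts properly, and it is a Lie group by the Bochner--Montgomery
theorem. It preserves $N_\pm$. The group $Q$ is discrete in $G$ since it acts
properly discontinuously on $B^0$.

The base ideals of $\mathcal B_\pm$ descend to $M$. On a modification of $M$
which makes them principal, the Finsler metrics are dominated by a smooth
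metric. Hence $B/Q$ is totally bounded. Take $z\in B$ and $\varepsilon>0$ such
that the closed $\varepsilon$-ball about $z$ is compact. The same then holds
at every point of $Gz$, and modulo $Q$ finitely many of these balls cover
$Gz$. By properness, $Q\backslash G$ is compact.
\end{proof}

We now average over $Q\backslash G$, with its invariant probability measure.
Put $\bs(z)=(g\mapsto g^*s_j(z))_j$. This is a pluricanonical form on $B$ with
values in a sum of copies of $L^2(Q\backslash G)$. It is equivariant for the
regular representation. By \eqref{majorant} it extends holomorphically to
$\tM$, as a vector-valued section of $\cL_+\otimes\cL_-$.

On $B^1=\{\bs\ne0\}=G\cdot B^0$ we obtain a $G$-invariant volume form
$v=\|\bs\|^{2/m}$ and a $G$-invariant K\"ahler form $\varpi=dd^c\log v$. The
volume of $B^1/Q$ is finite, because $v$ pulls back to a bounded form on $M$.
Restricting $\varpi$ to fixed slices, we get $G_\pm$-invariant K\"ahler forms
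$\varpi_\pm$ on Zariski open subsets of $B_\pm$. Their pull-backs are closed
semipositive forms on a Zariski open subset of $M$. All their powers have
finite mass, since locally they become smooth once the base ideal of the
restriction of $\bs$ is made principal.

We view $\fg=\Lie G=\fg_+\oplus\fg_-$ as an algebra of vector fields on $B$,
and put $\mu_\xi=\dv_v(J\xi)$. Since $\xi$ preserves $v$, we have
$\mu_\xi=2i\dv_v\xi^{1,0}$. Applying $\delbar$ gives
\begin{equation}\label{moment}
J\xi\cdot\mu_\zeta=\langle\xi,\zeta\rangle\qquad(\xi,\zeta\in\fg),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is a fixed positive multiple of the metric
$\varpi$. Call a function on $B^1$ {\it tame} if its pull-back is bounded on
the part of its domain lying in any compact subset of $\tM$.

\begin{lemma}\label{divergence}
The functions $\mu_\xi$ and $|\xi|$ are tame. Let $Y=\sum a_jJ\xi_j$, with
$\xi_j\in\fg$ and $a_j$ smooth and tame, be a vector field on $B^1$ invariant
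under a subgroup of finite index in $Q$. If $\dv_vY\ge0$, then $\dv_vY=0$.
\end{lemma}
\begin{proof}
We first show that $\|L_\xi^k\bs\|/\|\bs\|$ is tame for all $k$. After a local
modification of $\tM$ we can write $\bs=u\bs_1$ on a polydisc, with $u$ scalar
and $\bs_1$ holomorphic, bounded and nowhere zero. Let $\Pi_\lambda$ be the
spectral projection, to the complement of $[-\lambda,\lambda]$, of the
self-adjoint generator of $\exp t\xi$ in the regular representation. On a
small open set lying over $B^0$, the flow of $\xi$ extends to small complex
times, so there $\|\Pi_\lambda\bs_1\|\le{\rm const}\cdot e^{-\varepsilon\lambda}$.
The functions $\log\|\Pi_\lambda\bs_1\|$ are plurisubharmonic and uniformly
bounded above. By the two-constants theorem, the same estimate holds, with a
smaller $\varepsilon$, on each compact subset of the polydisc. This proves the
claim. It follows that $\mu_\xi$ and $|\xi|$ are tame.

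If $\xi_i$ is a basis of $\fg$, the operator $\sum\xi_i^{2k}$ is elliptic on
$Q\backslash G$. By the Sobolev inequality, $|s_j|/\|\bs\|$ is tame. Being
$\Gamma$-invariant, it is bounded.

Choose sections $t'_l$ of some $aH$ whose common zero set is $C\setminus C^0$,
and construct $\bs'$ from the $s^at'_l$ as we constructed $\bs$ from the
$s_j$. Then $\psi=\log(\|\bs'\|/\|\bs\|^a)$ is a smooth $G$-invariant function
on $B^1$. The first paragraph applies also to $\bs'$, so $J\xi\cdot\psi$ is
tame. If $\psi(z)\ge-t$, then at some point of $Gz$
$$\textstyle\sum|s^at'_l|^2\ge e^{-2t}\|\bs\|^{2a}
\ge{\rm const}\cdot e^{-2t}\big(\sum|s_j|^2\big)^a .$$
That point lies over a compact subset of $C^0$ depending only on $t$. Hence
$\{\psi\ge-t\}$ is compact modulo $Q$.

The function $Y\cdot\psi$ is tame and invariant, so it is bounded. Take a
smooth $\chi\ge0$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.
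Integration by parts on the quotient gives
$\int\chi(\psi/t)\,\dv_vY\;v=O(1/t)$. Now let $t\to\infty$.
\end{proof}

\begin{lemma}\label{higgs}
Let $E$ be a semisimple representation of $Q$. In a flat frame over $\tM$, the
forms $\theta_+,\theta_+^*$ are pulled back from $M_+$, the forms
$\theta_-,\theta_-^*$ are pulled back from $M_-$, and the values of the first
two commute with those of the last two.
\end{lemma}
\begin{proof}
The $\End E$-valued form $\beta=\theta_-$ is holomorphic and
$[\theta,\beta]=0$. By (H), $\theta$ vanishes on the fibres of $c$, so
$\beta=\sum\beta_a\,dw_a$ in local coordinates $w_a$ on $B_-$. We may assume
$p_->0$. By the Skoda--El Mir theorem,
$$\int_M\delbar\del\{\beta,\beta\}\wedge\varpi_-^{p_--1}
\wedge\omega^{n-p_--1}=0 .$$
By \eqref{bochner}, $\del\beta_a$ and $[\theta^*,\beta_a]$ vanish on $T_+M$.
So each of the four components of $\nabla\beta_a$ vanishes on $T_+M$. Taking
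adjoints, and exchanging the two factors, gives the lemma.
\end{proof}

From now on we pass freely to finite \'etale covers of $M$. This means that we
replace $\Gamma$ by a subgroup of finite index, change $\Phi,Q,G,Z,C^0$
accordingly, and keep $B_\pm$, $v$ and $\varpi_\pm$. All the statements above
that we still need remain valid.

\begin{prop}\label{base}
After passing to a finite cover, $B_\pm=D_\pm\times B'_\pm$ and
$$Q=Q_0\times Q_+\times Q_- .$$
Here $D_\pm$ is a bounded symmetric domain or a point, $Q_0$ acts only on
$D=D_+\times D_-$, and $Q_\pm$ acts only on $B'_\pm$. These three actions are
effective and properly discontinuous. The projections to $D_\pm$ extend to
holomorphic maps $f_\pm:M_\pm\to D_\pm$.
\end{prop}
\begin{proof}
{\it Step 1: $\fg$ is semisimple without compact factors.} Let $\xi_j$ be a
basis of the largest compact semisimple ideal of $\fg$, orthonormal for minus
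the Killing form. By \eqref{moment}, the field $\sum\mu_{\xi_j}J\xi_j$ has
divergence $\sum(|\xi_j|^2+\mu_{\xi_j}^2)$. So this ideal is zero, by
Lemma~\ref{divergence}.

It follows from a theorem of Mostow (see \cite{geng}) that $Q$ meets the
nilradical of $G^0$ in a lattice. Hence $Q$ acts with determinant $\pm1$ on
the centre of its Lie algebra. Suppose that this centre has a basis
$\xi_1,\dots,\xi_r$ with $r>0$. Put $\mu_j=\mu_{\xi_j}$ and
$\gamma_{ij}=\langle\xi_i,\xi_j\rangle$, and let $(c^{ij})$ be the cofactor
matrix of $(\gamma_{ij})$. The field $Y=\sum c^{ij}\mu_jJ\xi_i$ is
$Q$-invariant. The $J\xi_i$ commute, so \eqref{moment} shows that
$J\xi_k\cdot\gamma_{ij}$ is symmetric in $i$ and $k$. This gives
$\sum_iJ\xi_i\cdot c^{ij}=0$, and
$$\textstyle\dv_vY=r\det(\gamma_{ij})+\sum c^{ij}\mu_i\mu_j\ge0 .$$
Lemma~\ref{divergence} gives $\det(\gamma_{ij})\equiv0$. This is impossible,
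because an effective proper action of an abelian group has trivial principal
isotropy. So the nilradical is trivial, and $\fg$ is semisimple.

\smallskip
{\it Step 2: an equivariant map.} Passing to a finite cover, we may assume
$\Ad Q\subset\Ad G^0$. By Borel's density theorem \cite[Ch.~V]{raghunathan},
$\Ad(Q\cap G^0)$ is a Zariski dense lattice with discrete normalizer. So it
has finite index in $\Ad Q$. Let $D=D_+\times D_-$ be the symmetric space of
$\fg_+\oplus\fg_-$, and let $f:\tM\to D$ be the equivariant pluriharmonic map
\cite{corlette}. By (H) it descends to $B$.

Let $f_i$ be the component of $f$ belonging to a simple ideal $\fg_i$, say
$\fg_i\subset\fg_-$. The values of $\theta_++\theta_+^*$ and of
$\theta_-+\theta_-^*$ span two $\Ad Q$-invariant subspaces of $\fg_i$. These
are ideals, and they commute by Lemma~\ref{higgs}. So one of them is zero, and
$f_i$ factors through $B_+$ or through $B_-$. Since $Q$ is cocompact, it
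contains a sequence which is bounded in $G_+$ and unbounded in $\Aut(\fg_i)$.
This excludes the first case. So $f=(f_+(x),f_-(y))$. As $Q$ is dense in each
$G_\pm$, the map $f:B\to D$ is $G$-equivariant, and hence a submersion.

\smallskip
{\it Step 3: $f$ is holomorphic} (compare \cite{CaT}). Let
$\fg=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $f(z)$. Then
$\mathfrak w=\theta(T^{1,0}_zB)$ is an abelian subspace of $\mathfrak p_\C$
with $\mathfrak w+\overline{\mathfrak w}=\mathfrak p_\C$. The intersection
$\mathfrak w\cap\overline{\mathfrak w}$ commutes with $\mathfrak p$, so it is
zero. Thus $\ker df=\ker\theta$, and $\mathfrak w$ defines a complex structure
on $\mathfrak p$ for which $df$ is complex linear.

Let $\lambda$ be a local branch of an eigenvalue of $\theta$. It is a closed
$1$-form, because it becomes a holomorphic form on a resolution of the
spectral cover. It is also invariant under $\fg$. So $\lambda(\xi)$ is
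constant for $\xi\in\fg$, and $\lambda$ vanishes on $[\fg,\fg]=\fg$. It
vanishes on $\ker df$ too, so $\lambda=0$. Thus $\mathfrak w$ consists of
commuting nilpotent elements, and it is its own orthogonal in $\mathfrak p_\C$
for the Killing form. Since $\mathfrak w$ is abelian,
$[\mathfrak k,\mathfrak w]$ is orthogonal to $\mathfrak w$. Hence
$\mathfrak w$ is $\mathfrak k$-invariant, and defines one of the finitely many
invariant complex structures on $D$. By continuity this structure does not
depend on $z$, and $f$ is holomorphic on $\tM$.

\smallskip
{\it Step 4: the product.} Let $\xi_j(d)$ be an orthonormal basis of the
isotropy algebra of $d\in D$. The fields $J\xi_j(d)$ are tangent to
$f^{-1}(d)$. Their divergences on this fibre, for the volume form
$v/f^*{\rm vol}_D$, are
$\mu'_j=\mu_{\xi_j(d)}-\dv_D(J\xi_j(d))(d)$. Taking $d=f(z)$, we obtain a
$G$-invariant field $Y=\sum\mu'_jJ\xi_j$. Its coefficients in a fixed basis of
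$J\fg$ are tame, since $f$ is smooth on $\tM$. As $Y$ is tangent to the fibres
of $f$, we may compute on each fibre, and we find
$\dv_vY=\sum(|\xi_j|^2+{\mu'_j}^2)$. By Lemma~\ref{divergence}, the isotropy
group of $d$ in $G^0$, which is connected, acts trivially on $f^{-1}(d)$.

It follows that $G^0$ has trivial centre and that $B_\pm=D_\pm\times B'_\pm$,
where $B'_\pm$ is a fibre of $f_\pm$. The tangent space to an orbit is the sum
of the non-trivial summands of the isotropy representation. So the orbits are
complex, and the decomposition is holomorphic. Finally
$G_\pm=G^0_\pm\times G'_\pm$, where $G'_\pm=\ker\Ad$ is discrete and acts only
on $B'_\pm$. By Step~2, $(Q\cap G^0)\times(Q\cap(G'_+\times G'_-))$ has finite
index in $Q$. Since it is cocompact in $G$, its second factor has finite index
in $G'_+\times G'_-$. Take $Q_0=Q\cap G^0$ and $Q_\pm=Q\cap G'_\pm$.
\end{proof}

\section{The fibres of the core}\label{four}

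By Theorem~\ref{core}(iv), $\Phi$ has a characteristic free abelian subgroup
$A$ of finite index. Passing to a finite cover, we may assume that the image
of $\Gamma$ in $GL(A)$ is torsion-free. Then $A$ is central in $\Phi$, and
$V=A\otimes\R$ is a representation of $Q$. The inclusion of $A$ extends
uniquely to a homomorphism $t:\Phi\to A\otimes\Q$, which has finite kernel.

\begin{lemma}\label{affine}
The map $t$ extends to a cocycle $\tau:\Gamma\to A\otimes\Q$. Moreover $V$ is
semisimple, $V^*=\Hom(\Phi,\R)$ is a Hodge substructure of $H^1(Z,\R)$ for
each fibre $Z$ over $C^0$, and these Hodge structures extend to a polarized
variation on $M$.
\end{lemma}
\begin{proof}
We use the argument of Blanchard and Deligne. Let $d=\dim Z$. Integration of
$\alpha\wedge\omega^d$ over the fibres is, up to a constant, a left inverse of
$c^*:H^k(C^0,V)\to H^k(M^0,V)$. By the Leray spectral sequence, there is a
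class $\tau\in H^1(M^0,V)$ which restricts to $t$ on the fibres and satisfies
$c_*(\tau\wedge\omega^d)=0$.

Let $\DD\subset M$ be a small disc transverse to a divisorial component of
$M\setminus M^0$ at a general point. Pull back the fibration $c$ to $\DD^*$,
and let $\mathcal Z\to\DD$ be a resolution of its closure in $\DD\times M$.
This map has a tautological section, so $\pi_1(\mathcal Z)$ is generated by
$\pi_1(Z)$ and maps into $\Phi$. Hence $t$ defines a class
$\tau'\in H^1(\mathcal Z,V)$. Over $\DD^*$, the difference $\tau-\tau'$ is
pulled back from $\DD^*$. By Stokes' theorem, $\tau'\wedge\omega^d$ has zero
integral over the preimage of a circle, as does $\tau\wedge\omega^d$. So
$\tau=\tau'$ over $\DD^*$, and $\tau$ vanishes on $\del\DD$. Such loops
normally generate the kernel of $\pi_1(M^0)\to\Gamma$. So $\tau$ descends to
$\Gamma$. Since $t$ is rational, it also has a rational extension, which we
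call $\tau$ from now on.

The local system $R^1c_*\R$ underlies a polarized variation of Hodge structure
on the quasi-projective manifold $C^0$. So it is semisimple \cite{deligne},
and so is $V$. Let $\eta$ be the harmonic representative of $\tau$. On $Z$ its
components span $V^*_\C\subset H^1(Z,\C)$. The form $\check\eta=\eta'-\eta''$
is exact on $\tM$ as a form with values in $\check E$. So, by (H), its
components on $Z$ also have classes in $\Hom(\Phi,\C)$. Thus $V^*$ is a Hodge
substructure. The period map takes values in a bounded convex domain, so it
extends to $\tM$.
\end{proof}

Let $Z_+\times Z_-$ be the fibre over $(b_+,b_-)\in B^0$. The $(1,0)$-part of
$V^*_\C$ consists of the holomorphic $1$-forms $\lambda$ on $Z$ which are
exact on $Z_+\times Z_-$. The forms $\lambda_\pm$ are holomorphic on $Z$,
hence closed. So they are pulled back from $Z_\pm$, and are exact there.
Therefore
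\begin{equation}\label{U}
(V^*_\C)^{1,0}=U_+\oplus U_- ,
\end{equation}
where $U_\pm$ is the space of $\Phi$-invariant exact holomorphic $1$-forms on
$Z_\pm$. The subspace $U_\pm\subset V^*_\C$ depends only on $b_\pm$. So does
its Hodge norm, since the polarization is flat.

\begin{lemma}\label{eta}
Let $E$ be an irreducible representation of $Q$ with $\theta_+=0$ or
$\theta_-=0$. If $\eta$ is a harmonic $1$-form with values in $E$, then so are
$\eta_+$ and $\eta_-$. Every irreducible summand of $V_\C$ satisfies the
hypothesis.
\end{lemma}
\begin{proof}
If $\theta=0$, then $E$ is unitary. The forms $\eta'_\pm$ are holomorphic and
the $\eta''_\pm$ are antiholomorphic, so all four are harmonic.

Suppose that $\theta_-=0$ and $\theta_+\ne0$. We show that $\beta=\eta'_-$ is
zero. The same argument for $\bar\eta$ then gives $\eta_-=0$. By \eqref{harm},
$\delbar\beta=\theta\beta=0$. Let $w\in T_yM_-$, and consider the section
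$\beta(w)$ of $E$ over $M_+\times\{y\}$. If it is killed by $\del$ and
$\theta^*$, then it is a constant vector, killed by $\theta$ and $\theta^*$ at
all points of $\tM$ (Lemma~\ref{higgs}). Such vectors form a proper invariant
subspace of $E$, so $\beta(w)=0$.

We apply this first to vectors $w$ tangent to $Z_-$. Both $\eta$ and
$\check\eta$ are exact on $\tM$, so the components of $\beta$ on
$Z_+\times Z_-$ lie in $U_-$. If $U_-=0$ there is nothing to prove. Otherwise
let $\lambda_1,\dots,\lambda_r$ be a local orthonormal frame of $U_-$. These
are $1$-forms on $M^0_-$, defined and closed modulo forms from $B_-$. They are
pointwise independent at a general point, by Theorem~\ref{core}(iii). Their
$\omega$-norms are uniformly bounded, because they are components of the
harmonic representative of $\tau$, composed with $P_-$. Put
$\vartheta=\sum i\lambda_a\wedge\bar\lambda_a$. Then
$\varpi_-^{p_-}\wedge\vartheta^{r-1}$ is a well-defined closed positive form
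of finite mass on a Zariski open subset of $M$. So
$$\int_M\delbar\del\{\beta,\beta\}\wedge\varpi_-^{p_-}\wedge\vartheta^{r-1}
\wedge\omega^{n-p_--r-1}=0 .$$
Formula \eqref{bochner} holds after multiplication by $\varpi_-^{p_-}$. It
shows that $\del\beta_a$ and $\theta^*\beta_a$ vanish on $T_+M$. Hence $\beta$
vanishes on $TZ_-$. Now $\beta=\sum\beta_a\,dw_a$ in coordinates on $B_-$, and
the integral in the proof of Lemma~\ref{higgs} shows in the same way that
$\beta=0$.

For $V_\C$, the Higgs field maps one Hodge component to the other and kills
the latter. So $\theta_+\theta_-=0$, and the relation
$[\theta_+,\theta_-^*]=0$ of Lemma~\ref{higgs} forces $\theta_+\theta_-^*=0$.
In an irreducible summand, the images of $\theta_-$ and $\theta_-^*$ at all
points of $M_-$ therefore span an invariant subspace killed by $\theta_+$.
This proves the last assertion.
\end{proof}

Apply Lemma~\ref{eta} to the harmonic representative $\eta$ of $\tau$. The
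closed forms $\eta_\pm$ are pulled back from $M_\pm$. Their periods on $A$
define two endomorphisms of the $\Gamma$-module $V$, and on every fibre these
are the projections dual to \eqref{U}. So we have a $\Gamma$-invariant
decomposition $V=V_+\oplus V_-$. Projecting a primitive of $\eta_\pm$ to
$V_\pm$, we obtain smooth maps
$$a_\pm:M_\pm\to V_\pm ,$$
equivariant for affine actions of $\Gamma$ in which $A$ acts by translations.
A point $b_\pm\in B_\pm$ gives $V_\pm\cong U_\pm^*$ a complex structure. The
restriction $a_\pm:Z_\pm\to V_\pm$ is then holomorphic and proper, and it is
surjective by Theorem~\ref{core}(iii).

Since $\Gamma$ is finitely generated, $\tau$ has bounded denominators. So the
subgroup $\tau^{-1}(0)$ maps to $Q$ with finite kernel and with image of
finite index. Let $R_\pm\subset\tau^{-1}(0)$ be the preimage of $Q_\pm$. It is
finitely generated.

\begin{prop}\label{fibre}
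A subgroup of finite index in $R_\pm$ has a linear representation whose kernel
is contained in $\Lambda_\pm$.
\end{prop}
\begin{proof}
We treat $R=R_+$, and replace it by subgroups of finite index when convenient.
It acts trivially on $B_-$, so it preserves each fibre $Z_-$. As $\Gamma$ is
countable, we can fix $b_-$ so that an element acting trivially on $Z_-$ acts
trivially on $M_-$.

\smallskip
{\it Step 1: a compact K\"ahler manifold.} The group $R$ acts smoothly on the
compact manifold $W=(V_+\times Z_-)/A$. Each $b_+$ with $(b_+,b_-)\in B^0$
makes $W$ a complex manifold, and gives a holomorphic surjection
$$a_+\times{\rm id}:(Z_+\times Z_-)/A\to W ,$$
of relative dimension $k$, say. The direct image of $\omega^{k+1}$ is a closed
positive $(1,1)$-current, which is a K\"ahler form on the set of regular
values. Convolve it with a bump function along $V_+$. The result is smooth,
being an integral over $Z_+$ of smooth compactly supported forms, and it is
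positive definite. So the class $\kappa$ of this current is K\"ahler. The
admissible $b_+$ form a connected set, so $\kappa\in H^2(W,\R)$ does not
depend on $b_+$. Hence $\kappa$ is $R$-invariant. We now fix $b_+$.

\smallskip
{\it Step 2: vector fields.} Since $Q_+$ is normal in $Q$, the $R$-module $V$
is semisimple. Write $V=V^0\oplus V'$, where $V^0$ consists of the vectors
with finite $R$-orbit. We may assume that $R$ acts trivially on $V^0$. This
decomposition is rational and compatible with $V=V_+\oplus V_-$. Its summands
are sums of isotypic components of the $Q$-module $V$, so they are complex
subspaces by the theorem of the fixed part \cite{deligne}. We claim that
\begin{equation}\label{hull}
V'_+\text{ is contained in no proper rational subspace of }V'.
\end{equation}
Indeed, $R$ preserves the complex structure and the polarization of $V_-$. So
on the quotient of $V'$ by the rational hull of $V'_+$, it preserves both a
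metric and a lattice. It acts there through a finite group, and the quotient
is zero.

Let $\fz$ be the centre of the Lie algebra of $A$-invariant holomorphic vector
fields on $Z_-$. Such fields descend to $W$. So they are complete, form a
finite-dimensional space, and project to constant fields on $V_-$. Consider
the $R$-modules
$$\hat A=\{(a,\xi)\in A\times\fz\ :\ a=\exp\xi\text{ on }Z_-\},\qquad
L=\{\xi\in\fz\ :\ \exp\xi=1\}.$$
Here $L$ is discrete in $\fz$, and is the kernel of $\hat A\to A$.

By Theorem~\ref{FL}, $\Aut^0(W)$ acts on the torus $V/A$ through a subtorus,
and the Lie algebra of this subtorus contains $V_+$. A central vector field on
$W$ commutes with the translations by $V_+$, so it lies in $V_+\oplus\fz$. If
its time-one flow is the identity of $W$, then on $V_+\times Z_-$ this flow is
an element of $A$. By (F1), the image of $\hat A\otimes\R\to V$ therefore
contains $V_+$. By \eqref{hull} it contains $V'$.

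Let $\pi:Z_-\to V'_-$ be the $V'_-$-component of $a_-$. We have shown that
$d\pi:\fz\to V'_-$ is onto. So $\pi$ is a holomorphic fibre bundle. Put
$Y=\pi^{-1}(0)$ and $\fz_0=\ker(d\pi|_\fz)$, so that $L\subset\fz_0$.

\smallskip
{\it Step 3: the action on $\fz_0$.} Put $A^0=A\cap V^0$. Then
$W'=(V^0_+\times Y)/A^0$ is a fibre of $W\to V/(V^0+A)$, and so is a compact
complex submanifold of $W$. Let $\cK=\Aut^0(W')$. Restriction to $Y$ embeds
$\fz_0$ in $\Lie\cK$.

For $r\in R$ choose $\xi\in\fz$ such that $g=\exp(\xi)r$ preserves $Y$. Then
$g$ commutes with $A^0$, and $({\rm id},g)$ is an automorphism of $W'$. It
preserves $\kappa|_{W'}$, because it is the restriction of a diffeomorphism of
$W$ isotopic to $r$. It normalizes $\fz_0$, and acts on it as $r$ does. Let
$\mathcal N$ be the normalizer of $\fz_0$ in $\Aut(W',\kappa)$. The class of
$g$ in $\mathcal N/\mathcal N^0$ does not depend on $\xi$. By (F2), we may
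assume that it is trivial for all $r$. Then $R$ acts trivially on
$\fz_0/\mathfrak u$, where $\mathfrak u=[\Lie\mathcal N,\fz_0]$.

Write $\Lie\cK$ as the direct sum of $\Lie\cK_a$ and a central subalgebra.
Projecting to $\Lie\cK_a$, we see that $\mathfrak u$ is the bracket of a
linear Lie algebra with an abelian ideal. By Lie's theorem it consists of
nilpotent elements of $\Lie\cK_a$. On the other hand, the elements of the real
span $L_\R$ generate relatively compact subgroups. Hence
\begin{equation}\label{uL}
\mathfrak u\cap L_\R=0 .
\end{equation}
In particular $R$ acts trivially on $L$.

\smallskip
{\it Step 4: an equivariant trivialization of $\pi$.} The module $V'$ is
semisimple with no trivial summand. So some $e\in\Q[R]$ acts as the identity
on $V'$ and as zero on the trivial module. For $w\in V'$ choose a lift
$\hat w\in\hat A\otimes\R$, and put $\sigma(w)=e\hat w$. This is a
well-defined rational lift of $V'$. For $r\in R$, the defect
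$r\sigma-\sigma r$ is a rational map $V'\to L_\R$.

If $w\in V'_+$, the image of $\hat w$ in $\fz$ lies in $\fz_0$, so the image
of $\sigma(w)$ lies in $\mathfrak u$. By \eqref{uL} the defect vanishes on
$V'_+$, and by \eqref{hull} it vanishes identically. Thus $\sigma$ gives an
$R$-equivariant real linear right inverse $V'_-\to\fz$ of $d\pi$. Its complex
linear part is again an equivariant right inverse.

The flows of the corresponding vector fields identify $Z_-$ with
$V'_-\times Y$, and $R$ acts diagonally on this product. Its action on $Y$
gives a homomorphism $R\to\cK$, whose image is linear by (F3). Add to it the
affine action of $R$ on $V_-$. An element in the kernel of both acts on
$V^0_+\times Y$ as some $a\in A^0$ whose components in $V_+$ and $V_-$ vanish.
So it acts trivially on $Y$, hence on $Z_-$, and hence on $M_-$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{linear}.} By Selberg's lemma we may assume
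that the representations in Proposition~\ref{fibre} have torsion-free images.
They then descend to representations $\rho_\pm$ of subgroups of finite index
in $Q_\pm$. On a subgroup of finite index in $\Gamma$ put
\begin{equation}\label{rho}
\rho=\rho_+\oplus\rho_-\oplus\Ad\oplus\rho_\tau ,
\end{equation}
where $\Ad$ is the faithful representation of $Q_0$ on $\fg$, and $\rho_\tau$
is the representation on $V\oplus\R$ defined by the cocycle $\tau$. An element
of $\ker\rho$ lies in $\tau^{-1}(0)$ and projects to
$\ker\rho_+\times\ker\rho_-$. So it lies in $(\ker t)\,\Lambda_+\Lambda_-$,
and $\ker t$ is finite. Inducing $\rho$ to the original group completes the
proof. \qed

\section{Generalized K\"ahler structures}\label{five}

Write $d=\delta_++\delta_-$ and $\del=\del_++\del_-$ according to the
splitting. For a $(1,1)$-form $b$, let $b^+$ be obtained by applying $P_+$ to
its $(1,0)$-argument. If $b$ is closed, then $b^+$ is $\delbar$-closed. Choose
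a $(1,0)$-form $\alpha$ such that $\omega^++\delbar\alpha$ is $d$-closed, and
put
$$b=2\operatorname{Re}(\omega^++\delbar\alpha)-\omega .$$
If $j$ is a holomorphic map from a compact K\"ahler manifold to $M$ which is
tangent to $T_\pm M$, then the $\del\delbar$-lemma gives
\begin{equation}\label{sign}
[j^*b]=\pm[j^*\omega].
\end{equation}

We first solve our problem near subvarieties with finite holonomy.

\begin{lemma}\label{local}
Let $Y\subset M$ be a compact connected analytic set. Suppose that a subgroup
of finite index in $\pi_1(Y)$ maps into $\Lambda_+\times\Lambda_-$. Then there
is a smooth function $u$ on $M$ such that, at each point of $Y$, the form
$b+dd^cu$ is positive definite on $T_+M$ and negative definite on $T_-M$.
\end{lemma}
\begin{proof}
A component of the preimage of $Y$ in $M_+/\Lambda_+\times M_-/\Lambda_-$ is a
finite cover of $Y$. Its projections $Y_\pm$ are compact connected analytic
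sets. It suffices to find $u$ near $Y_+\times Y_-$, since we can then average
over the finite cover. Fix $(x_0,y_0)\in\tM$ over $Y_+\times Y_-$. Let
$b_{(+)}$ and $b_{(-)}$ be the restrictions of $b$ to $M_+\times\{y_0\}$ and
$\{x_0\}\times M_-$, pulled back to $\tM$. By \eqref{sign} and
Theorem~\ref{CT}, the form $b_{(+)}+b_{(-)}$ acquires the required signs near
$Y_+\times Y_-$ after adding $dd^c(u_+(x)+u_-(y))$. It remains to deal with
$b-b_{(+)}-b_{(-)}$.

Locally $b=i\del\delbar\psi$, and $\del b^+=\delbar(i\del_-\del_+\psi)$. By
the $\del\delbar$-lemma, $\del b^+=\delbar\del\beta$ for a $(1,0)$-form
$\beta$ on $M$. The components of $\del\beta$ in $\wedge^2T^*_\pm M$ are
holomorphic, hence closed. So its mixed component $w$ is $\del$-closed. Then
$w-i\del_-\del_+\psi$ is a closed holomorphic form of mixed type. After adding
a pluriharmonic function to $\psi$, we may assume $i\del_-\del_+\psi=w$. With
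this normalization $\delta_-\delta_+\psi$ is determined by $w$ and $b$, so it
is a global closed form. Integrating it over products of paths, we obtain a
function $f$ on $\tM$ with
$\delta_-\delta_+f=\delta_-\delta_+\psi$ and $f(x_0,\cdot)=f(\cdot,y_0)=0$.
Locally $\psi-f$ is the sum of a function of $x$ and a function of $y$. Hence
$$b=b_{(+)}+b_{(-)}+i\del\delbar f .$$

We must correct $f$ so that it descends. Let $\cU_\pm$ be a neighbourhood of
$Y_\pm$ which retracts onto it. Let $\widetilde\cU_\pm\subset M_\pm$ be its
lift through the base point, with covering group $\Pi_\pm\subset\Lambda_\pm$.
For $\gamma\in\Pi_+$ and $\epsilon\in\Pi_-$ we have
$$f(\gamma x,y)=f(x,y)+h_\gamma(y),\qquad
f(x,\epsilon y)=f(x,y)+k_\epsilon(x),$$
where $h_\gamma=f(\gamma x_0,\cdot)$ and $k_\epsilon=f(\cdot,\epsilon y_0)$
are pluriharmonic. They depend additively on $\gamma$ and $\epsilon$, and
$$\epsilon^*h_\gamma-h_\gamma=\gamma^*k_\epsilon-k_\epsilon
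=f(\gamma x_0,\epsilon y_0).$$
Extend them linearly to $H_1(\Pi_\pm,\R)$. Choose bases $\gamma_i,\epsilon_j$
of these spaces in which the matrix of the last pairing has entries $1$ for
$i=j\le r$ and $0$ otherwise. Write $h_i,k_j$ for the corresponding functions.
For $i>r$, the function $h_i$ descends to $\cU_-$, so it vanishes on $Y_-$ by
the maximum principle. In the same way $k_j$ vanishes on $Y_+$ for $j>r$.

Choose smooth functions $\chi_i$ on $\widetilde\cU_+$ and $\chi'_j$ on
$\widetilde\cU_-$ whose additive periods are the dual bases, and put
$$f_1=\sum_{i\le r}k_i(x)h_i(y)+\sum_{i>r}\chi_i(x)h_i(y)
+\sum_{j>r}k_j(x)\chi'_j(y).$$
Then $f-f_1$ descends to $\cU_+\times\cU_-$. Over $Y_+\times Y_-$, the form
$\del\delbar f_1$ restricts to zero on $T_+M$ and on $T_-M$. So there
$b-i\del\delbar(f-f_1)$ and $b_{(+)}+b_{(-)}$ have the same restrictions to
$T_\pm M$.
\end{proof}

We now set up the duality. Let $\Sigma$ be the union of the unit sphere
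bundles of $T_+M$ and $T_-M$. A real $(1,1)$-form $\varphi$ defines a function
on $\Sigma$,
$$\hat\varphi(w)=\pm\varphi(w,Jw)\qquad(w\in T_\pm M).$$
Let $\cC\subset\Sigma$ be the common zero set of the functions $\hat\varphi$,
where $\varphi$ runs over the closed forms with $\hat\varphi\ge0$. It is
compact and $J$-invariant. Let $\mathcal P$ be the compact convex set of
probability measures $\nu$ on $\cC$ such that $\int\widehat{dd^cu}\,d\nu=0$
for all smooth functions $u$.

We pass to a finite cover on which the representation \eqref{rho} is defined.
Let $E_\pm$ be the semisimplification of $\rho_\pm$. We may assume that the
image of $\Gamma$ in $GL(E_\pm)$ has connected Zariski closure $H_\pm$, and
that the images of $\Gamma$ in $Q_0$, $GL(V)$, $H_\pm$ and the adjoint groups
$H_\pm^{\rm ad}$ are torsion-free. The use of rationality and of the
$\nabla'\nabla''$-lemma in the next proof follows ideas from the proof of the
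linear Shafarevich conjecture \cite{EKPR}.

\begin{lemma}\label{extreme}
Every extreme point $\nu$ of $\mathcal P$ is supported over a compact
connected analytic set $Y\subset M$ such that $\rho$ is trivial on $\pi_1(Y)$.
\end{lemma}
\begin{proof}
Call a smooth function $g$ on an open subset of $M$ {\it admissible} if
$dg(w)=dd^cg(w,Jw)=0$ for all $w\in\cC$ over that set. Suppose that $g$ is
real, admissible, and defined near the projection of the support of $\nu$.
Then $g\,\widehat{dd^cu}=\widehat{dd^c(gu)}$ on this support. So the measures
$(1\pm\varepsilon(g-\int g\,d\nu))\nu$ lie in $\mathcal P$, and $g$ is
constant on the support. Functions which are locally constant are admissible.
So are pull-backs of smooth functions by holomorphic maps whose differential
vanishes on $\cC$.

Let $E$ be a sum of representations as in Lemma~\ref{eta}. For each summand,
one of the closed forms $\varphi=\pm i\operatorname{tr}(\theta\wedge\theta^*)$
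has $\hat\varphi\ge0$. The same holds for the closed form
$e(\eta_+)-e(\eta_-)$, if $\eta$ is harmonic. Therefore
\begin{equation}\label{null}
\theta\text{ and all harmonic $E$-valued $1$-forms vanish on }\cC .
\end{equation}

\smallskip
{\it Step 1: compact subvarieties tangent to $T_-M$.} By invariance under the
isotropy groups, $\varpi_+$ is an orthogonal sum on $D_+\times B'_+$. Its
powers have finite mass. By Fubini's theorem, almost every fibre of
$M^0\to B'_+/Q_+$ has finite volume, and by Bishop's theorem its closure in
$M$ is analytic. We keep only the fibres over points with trivial stabilizer.
Resolving the components of their closures, we get a family of compact
K\"ahler manifolds $S\to M$. Their union is dense, their tangent spaces
generically contain $T_-M$, and $\pi_1(S)\to Q_+$ is trivial.

Let $\Theta_+\subset\Gamma$ be the normal subgroup generated by the images of
the groups $\pi_1(S)$. It contains $\Phi$, and $\rho_+$ is trivial on it. By
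(H), a semisimple representation $E$ of $\Gamma/\Theta_+$ has $\theta_-=0$,
and $\check E$ is again trivial on $\Theta_+$. Define $\Theta_-$ in the same
way.

\smallskip
{\it Step 2: the semisimple part of $\rho$.} Consider the following
holomorphic maps on $M$:
\begin{enumerate}
\item[$\bullet$] the Albanese map;
\item[$\bullet$] the period map of $V$ and the map $(f_+,f_-)$, each taken
modulo its discrete monodromy group;
\item[$\bullet$] the maps $q_\pm$ to projective space given by
Theorem~\ref{CCE} for $\Gamma\to H_\pm^{\rm ad}$.
\end{enumerate}
Their differentials vanish on $\cC$. For the Albanese and period maps this is
\eqref{null}. The map $q_+$ contracts each $S$, so $dq_+$ vanishes on $T_-M$,
as does $df_+$. The pull-backs $\varphi$ of K\"ahler forms by $q_+$ and $f_+$
thus satisfy $\hat\varphi\ge0$. The maps $q_-$ and $f_-$ are treated in the
same way, with the opposite sign.

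Hence $\nu$ is supported over a connected component $X$ of a common fibre of
these maps. The group $\pi_1(X)$ has finite image in $H_1(M,\mathbb Z)$,
$GL(V)$, $Q_0$ and $H_\pm^{\rm ad}$. As $H_\pm$ is connected and reductive,
the image in $H_\pm$ is finite too. So $V$, $\Ad$ and $E_\pm$ are trivial on
$\pi_1(X)$.

\smallskip
{\it Step 3: harmonic $1$-forms.} Let $\mathcal E$ be the class of semisimple
representations which are trivial on $\pi_1(X)$ and which are isomorphic to
$V_\C$, or trivial on $\Theta_+$, or trivial on $\Theta_-$. Statement
\eqref{null} applies to them. The class $\mathcal E$ is stable under
automorphisms of the field $\C$. It is also stable under $E\mapsto\check E$,
by (H) and because $\check V_\C\cong V_\C$.

On a neighbourhood retracting onto $X$, let $\mathcal H$ be the span of the
components, in flat frames, of all harmonic $1$-forms $\eta$ with values in
members of $\mathcal E$. These components are closed. Their local primitives
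are admissible, by \eqref{null} and the formula
$\nabla\eta'=\theta^*\eta'-\theta\eta''$. On a resolution of $X$, the space
$\mathcal H$ is spanned by holomorphic and antiholomorphic forms, since it
contains the components of $\check\eta$ along with those of $\eta$. In
particular, an element with no periods on $X$ has a primitive which is
constant on $X$.

The image of $\mathcal H$ in $H^1(X,\C)$ is stable under the automorphisms of
$\C$, so it is defined over $\Q$. Choose $\alpha_k\in\mathcal H$ with integral
periods which give a basis of it. The functions $\exp(2\pi i\int\alpha_k)$ are
admissible. So $\nu$ is supported over a connected component $Y$ of one of
their common level sets in $X$. Locally, $Y$ is a common level set in $X$ of
the primitives of all elements of $\mathcal H$. Its preimage in the resolution
is therefore analytic, and $Y$ is analytic by Remmert's theorem. Every
harmonic $1$-form with values in a member of $\mathcal E$ vanishes on
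$Y_{\rm reg}$. In particular $\rho_\tau$ is trivial on $\pi_1(Y)$.

\smallskip
{\it Step 4: the unipotent part of $\rho_\pm$.} Realize $\rho_+$ as a flat
connection $\nabla+\sum_{k\ge1}\beta_k$ on $E_+$, where $\beta_k$ lies on the
$k$-th block superdiagonal for the decomposition into irreducible summands.
Flatness means
$$\textstyle\nabla\beta_k=-\sum_{0<i<k}\beta_i\wedge\beta_{k-i}.$$
If $\nabla'\beta_i=0$ for $i<k$, then $\nabla'\beta_k$ is $\nabla''$-closed.
By the $\nabla'\nabla''$-lemma, a unipotent gauge transformation then makes
$\nabla'\beta_k=0$ without changing the earlier terms. So we may assume that
$\beta_k=\eta_k+\nabla'u_k$ for all $k$, with $\eta_k$ harmonic.

Since $\End E_+\in\mathcal E$, on a resolution of $Y$ we have $\eta_k=0$ and
$\beta_k=\del u_k$. If the $\beta_i$ with $i<k$ vanish there, then $\del u_k$
is closed. So $u_k$ is pluriharmonic and $\beta_k$ vanishes too. By induction,
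$\rho_+$ and $E_+$ have the same holonomy along $Y$, which is trivial. The
same holds for $\rho_-$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} We look for a closed real
$(1,1)$-form $\varphi$ with $\hat\varphi>0$ on $\Sigma$. Such a form can be
averaged down from a finite \'etale cover, so we may work on the cover chosen
above.

Suppose that there is no such form. By the Hahn--Banach theorem there is a
probability measure on $\Sigma$ which annihilates $\hat\varphi$ for every
closed $\varphi$. It is supported on $\cC$, it belongs to $\mathcal P$, and it
annihilates $\hat b$. So some extreme point $\nu$ of $\mathcal P$ has
$\int\hat b\,d\nu\le0$. By Lemma~\ref{extreme} and the proof of
Theorem~\ref{linear}, $\nu$ is supported over a set $Y$ to which
Lemma~\ref{local} applies. But then
$$\int\hat b\,d\nu=\int\big(\hat b+\widehat{dd^cu}\big)\,d\nu>0 ,$$
a contradiction.

Let $\varphi_{++}$ and $\varphi_{--}$ be the components of $\varphi$ in
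$\wedge^2T_+^*M$ and $\wedge^2T_-^*M$. Then
$F_\pm=\pm\varphi_{++}-\varphi_{--}$ are the fundamental forms, for $J_\pm$,
of one Riemannian metric $g$. Locally $\varphi=dd^cK$. Write
$d^c_\pm=\pm\delta^c_++\delta^c_-$ as in \cite{AG}. Then
$F_\pm=\pm\delta_+\delta^c_+K-\delta_-\delta^c_-K$, and
$$d^c_+F_+=\delta^c_-\delta_+\delta^c_+K-\delta^c_+\delta_-\delta^c_-K
=-d^c_-F_- .$$
This form is closed, because the four operators $\delta_\pm,\delta^c_\pm$
anticommute. So $(g,J_+,J_-)$ satisfies \eqref{GK}. \qed

\begin{rem}
The theorem of \cite{O2} enters only through the fact that $\Phi$ is virtually
abelian. It is therefore not needed when $M$ is of general type, where $\Phi$
is trivial, nor when $\pi_1(M)$ is linear, where this fact is proved in
\cite[\S7]{campana}.
\end{rem}

\end{document}
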